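\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\begin{document}

\title[Cohen--Macaulayness via piecewise polynomials]
{Cohen--Macaulayness of $S_n$-invariant subspace arrangements via piecewise polynomials}
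\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a partition $\lambda$ of $n$ one attaches the arrangement $X_\lambda\subset\CC^n$ of points whose coordinates can be divided into groups of equal numbers, of sizes $\lambda_1,\lambda_2,\dots$. Brookner, Corwin, Etingof and Sam decided in many cases whether $X_\lambda$ and $X_\lambda/S_n$ are Cohen--Macaulay, using computer algebra and the representation theory of rational Cherednik algebras. We prove their main theorem in full, by hand, quoting only standard commutative algebra. Each negative statement comes from a function that is regular in codimension one but does not extend. The positive statements come from one homotopy formula and a character computation. The same arguments determine all $\lambda$ for which $X_\lambda$ is Cohen--Macaulay.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

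\section{Introduction}

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$. Each way of dividing $\{1,\dots,n\}$ into \emph{blocks} of sizes $\lambda_1,\dots,\lambda_\ell$ gives an $\ell$-dimensional subspace
\[
E=\{x\in\CC^n \mid x_i=x_j \text{ whenever $i$ and $j$ lie in the same block}\}.
\]
Denote the union of these subspaces by $X_\lambda$, and its intersection with the hyperplane $\sum x_i=0$ by $X_\lambda^0$. The group $S_n$ acts on both varieties, and $X_\lambda=X_\lambda^0\times\CC$.

Brookner, Corwin, Etingof and Sam \cite{BCES} asked when $X_\lambda$ and $X_\lambda/S_n$ are Cohen--Macaulay (CM). Their partial answer has two main inputs. The first is the theorem of Etingof, Gorsky and Losev \cite[Proposition 3.11]{EGL} on $\lambda=(m^r,1^s)$, which depends on the classification of supports of modules in category $\OO$ of a rational Cherednik algebra. The second is a series of Macaulay2 calculations for partitions with three parts. Later, Etingof and Rains \cite{ER} gave a homological argument for $X_{(4,2,2)}$ (see Remark \ref{rem:ER}). For $\lambda=(m,1^s)$, McDaniel and Watanabe \cite{MW} proved the positive result by commutative algebra, and Yanagawa \cite{Y} traced the negative one to the failure of Serre's condition $(S_2)$.

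The purpose of this paper is to give a short proof of the main theorem of \cite{BCES} that uses neither input. Here is the statement.

\begin{theorem}[{\cite[Theorem 1.2]{BCES}}]\label{main}
Let $r,s\ge1$.
\begin{enumerate}[\rm 1.]
\item For $\lambda=(m^r)$, both $X_\lambda$ and $X_\lambda/S_n$ are CM (Theorem \ref{thm:pos}).

\item Let $\lambda=(m^r,p^s)$ with $m>p\ge1$, and write $m/p=b/c$ in lowest terms.
\begin{enumerate}[\rm (a)]
\item For $p=1$, each of $X_\lambda$ and $X_\lambda/S_n$ is CM exactly when $m=2$ or $s<m$ (Theorem \ref{thm:pos}, Proposition \ref{prop:disc}).
\item Neither variety is CM when $c\le r$ and $3\le b\le s$ (Proposition \ref{prop:disc}).
\item The quotient $X_\lambda/S_n$ is CM when $c=1$ and either $b=2$ or $b>s$ (Corollary \ref{cor:scale}).
\item Given $r$ and $s$, the quotient fails to be CM for only finitely many $(b,c)$ (Theorem \ref{thm:generic}).
\item The variety $X_\lambda$ is CM for $\lambda=(4,2,2)$. It is not CM for $(m,p)=(3,2)$, $r+s\ge3$, or for $(m,p)=(5,2)$, $s\ge2$ (Proposition \ref{prop:422}, Theorem \ref{thm:two}).
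\end{enumerate}

\item Let the distinct parts of $\lambda$ be $a>b>c$.
\begin{enumerate}[\rm (a)]
\item Neither variety is CM when $a\ne b+c$ (Theorem \ref{thm:quot}).
\item The variety $X_\lambda$ is not CM when $\lambda=(b+c,b^r,c^s)$ (Theorem \ref{thm:three}).
\end{enumerate}

\item Neither variety is CM when $\lambda$ has four or more distinct parts (Theorem \ref{thm:quot}).
\end{enumerate}
\end{theorem}

For the negative statements we use the fact that regular functions on a CM variety extend across subsets of codimension two. In place of the computer calculations, we exhibit piecewise polynomial functions that are regular in codimension one and are not polynomials. On $X_\lambda$ the function is a product of differences $x_i-x_j$ and a piecewise linear factor. On $X_{(a,b,c)}/S_n$ it is a quintic, whose existence amounts to the inequality $6-3>2$.

For $\lambda=(m^r,1^s)$ we let Dunkl operators act on local cohomology, as in \cite[\S3.2]{EGL}. All the representation theory in that proof is then replaced by one computation with characters of the symmetric group (Lemma \ref{lem:trace}). The steps that were already short keep their original ideas and are proved again here: Lemma \ref{lem:delete} and Section \ref{sec:newton} follow \cite{BCES}, and Proposition \ref{prop:422} follows \cite{ER}.

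Our obstructions apply to more partitions than Theorem \ref{main} requires. One further case (Proposition \ref{prop:2bbb}) gives a complete answer for $X_\lambda$.

\begin{theorem}\label{class}
The variety $X_\lambda$ is CM if and only if $\lambda$ has at most two parts, or $\lambda=(m^r,1^s)$ with $0\le s<m$ or $m=2$, or $\lambda=(4,2^s)$.
\end{theorem}

This proves \cite[Conjecture 7.3]{BCES} and settles, in corrected form, the conjecture at the end of \cite[\S5]{ER}. The main correction is that $X_{(2m,m^s)}$ is not CM for $m\ge3$ and $s\ge2$, contrary to \cite[Theorem 5.1]{ER}.

\section{Preliminaries}

Varieties are reduced and affine. A \emph{cone} is the spectrum of a finitely generated positively graded $\CC$-algebra, and $\mm$ is the ideal of its vertex. We use the following standard facts; see \cite{BH,Eis}, and \cite[5.10.5]{EGA} for (F2).

\begin{enumerate}[(F1)]
\item The CM property at a point depends only on the completed local ring, and is unaffected by taking the product with an affine space. A cone is CM if it is CM at its vertex. If a finite group $G$ acts on $Z$, the completed local ring of $Z/G$ at the image of $\xi$ is the ring of invariants of the stabilizer $G_\xi$ in $\widehat\OO_{Z,\xi}$. If $Z$ is CM, so is $Z/G$.

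\item If $Z$ is CM and $T\subset Z$ is closed of codimension at least $2$, then every regular function on $Z\setminus T$ extends to $Z$.

\item A cone $Z$ of pure dimension $d$ is CM if and only if $H^i_\mm(\OO(Z))=0$ for all $i<d$. If $Z$ is CM away from its vertex, these spaces are finite dimensional (by local duality).
\end{enumerate}

The \emph{clusters} of a point $\xi\in X_\lambda$ are the level sets of the function $i\mapsto\xi_i$. A component of $X_\lambda$ passes through $\xi$ exactly when every cluster is a union of its blocks. For a cluster $C$, let $\bar x_C$ be the mean of the $x_i$ with $i\in C$, and let $\h_C$ be the space of vectors supported on $C$ with sum zero. Let $L_\xi$ be the space of vectors that are constant on each cluster. The union of the components through $\xi$ has the form
\[
L_\xi\times Z_\xi,\qquad Z_\xi\subset\bigoplus_C\h_C,
\]
and it coincides with $X_\lambda$ near $\xi$. The stabilizer $G_\xi=\prod_C S_C$ acts trivially on $L_\xi$. By (F1), $X_\lambda$ is CM at $\xi$ if and only if $Z_\xi$ is CM, and $X_\lambda/S_n$ is CM at the image of $\xi$ if and only if $Z_\xi/G_\xi$ is CM.

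\begin{lemma}[{cf.\ \cite[Proposition 3.1]{BCES}}]\label{lem:delete}
Let $k<n$ be a part of $\lambda$ that is not a sum of two or more parts, and let $\mu$ be obtained from $\lambda$ by deleting one copy of $k$. If $X_\lambda$ is CM, so is $X_\mu$. If $X_\lambda/S_n$ is CM, so is $X_\mu/S_{n-k}$.
\end{lemma}

\begin{proof}
Let $\xi$ have two clusters, of sizes $k$ and $n-k$. The first is a block of every component through $\xi$. Hence $Z_\xi=X_\mu^0$ and $Z_\xi/G_\xi=X^0_\mu/S_{n-k}$.
\end{proof}

\section{The extension method}

A \emph{wall point} is a point of $X_\lambda^0$ with exactly $\ell-1$ clusters. Each component through a wall point splits one cluster into two blocks and has the other clusters as blocks.

\begin{definition}
A \emph{piecewise polynomial} is a choice of a polynomial function on each component of $X^0_\lambda$. It is \emph{admissible} if, for every wall point $\xi$, some polynomial in $x_1,\dots,x_n$ agrees with it on all components through $\xi$.
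\end{definition}

\begin{lemma}\label{lem:ext}
Let $F$ be admissible. If $X_\lambda$ is CM, then $F$ is the restriction of a polynomial. If $X_\lambda/S_n$ is CM and $F$ is $S_n$-invariant, then $F$ is the restriction of a symmetric polynomial.
\end{lemma}

\begin{proof}
A point with $\ell$ clusters lies on only one component. So $F$ defines a regular function outside the set of points with at most $\ell-2$ clusters. This set is closed of codimension at least $2$. Apply (F2) to $X^0_\lambda$ or to $X_\lambda^0/S_n$.
\end{proof}

The next lemma allows us to ignore many of the components. Fix disjoint subsets $I_1,\dots,I_k$ of $\{1,\dots,n\}$, and let $G\subset S_n$ be the group of permutations that permute these subsets among themselves. Call a component \emph{visible} if no block contains two elements of the same $I_t$.

\begin{lemma}\label{lem:visible}
Let $X_\lambda$ be CM, and let $u$ be an $S_n$-invariant piecewise polynomial, homogeneous of degree $e$. Suppose that, for every wall point $\xi$, some polynomial agrees with $u$ on all visible components through $\xi$. Then some $G$-invariant form of degree $e$ agrees with $u$ on all visible components.
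\end{lemma}

\begin{proof}
Let $f$ be the product of the differences $x_i-x_j$ over all $i<j$ lying in a common $I_t$. The visible components are those on which $f$ is not identically zero. So $fu$ is admissible, and is the restriction of a form $F$ of degree $\deg f+e$. The group $G$ acts on $f$ by a character. After averaging, we may assume that it acts on $F$ by the same character. Then $F$ is alternating in each $I_t$, hence divisible by $f$, and $F/f$ is the required form.
\end{proof}

We will check the hypothesis with the following identity. Suppose that a component splits a set $C$ into blocks of sizes $\alpha\ne\beta$, on which the coordinates take the values $y$ and $y'$. If $i,j\in C$ lie in different blocks, then $x_i+x_j=y+y'$, so on this component
\begin{equation}\label{eq:key}
y=\frac1{\alpha-\beta}\Big(\sum_{t\in C}x_t-\beta(x_i+x_j)\Big).
\end{equation}
The right side is the same for all splittings of $C$ with these sizes that separate $i$ from $j$.

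\section{\texorpdfstring{The CM property of $X_{(m^r,1^s)}$ and $X_{(4,2^s)}$}{The CM property in two families}}

\subsection{A character computation}

Let $\h\subset\CC^q$ be the reflection representation of $S_q$, let $s_{ij}$ be the transpositions, and put $\Omega=\sum_{i<j}(1-s_{ij})$. Let $V$ be a $\mathbb Z$-graded $\CC[\h]$-module with a compatible action of $S_q$. Write $\iota$ for the Koszul differential of $V\otimes\wedge\h^*$, and $\theta$ for the operator of multiplication by total degree, where $\wedge^k\h^*$ has degree $k$. Both commute with the diagonal action of $S_q$.

\begin{lemma}\label{lem:trace}
Let $1\le m<q$. If $V$ is finite dimensional and $\theta=\Omega/m$ on the Koszul homology of $V$, then $V=0$.
\end{lemma}

This is a variant of the fact that the rational Cherednik algebra of $S_q$ with parameter $1/m$ has no nonzero finite dimensional modules \cite{BEG}. The formula in the proof is modeled on the character formula of that paper.

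\begin{proof}
Let $\chi$ be the alternating sum of the characters of the Koszul homology groups, extended linearly to $\CC S_q$. Taking Euler characteristics gives
\begin{equation}\label{eq:euler}
\Tr_V(we^{t\theta})\det(1-e^tw)=\chi(we^{t\Omega/m}),\qquad w\in S_q,\ t\in\CC,
\end{equation}
with determinants taken on $\h^*$. Note that $\det(1-w)=0$ unless $w$ is a $q$-cycle. So if $\kappa$ is the trace of a $q$-cycle on $V$, then setting $t=0$ gives
\[
\chi(w)=\kappa\det(1-w)=\kappa\sum_k(-1)^k\Tr_{\wedge^k\h^*}(w).
\]
The central element $\Omega$ has trace $q(q-1)$ on $\h^*$, so it acts there by $q$. Each $1-s_{ij}$ has rank one on $\h^*$ and therefore acts on $\wedge\h^*$ as a derivation. Thus $\Omega$ acts on $\wedge^k\h^*$ by $kq$, and \eqref{eq:euler} becomes
\[
\Tr_V(we^{t\theta})\det(1-e^tw)=\kappa\det(1-e^{tq/m}w).
\]
Take a $q$-cycle $w$, so that $\det(1-zw)=1+z+\dots+z^{q-1}$, and take $t=2\pi\sqrt{-1}\,m/q$. The left side is $0$ and the right side is $\kappa q$, so $\kappa=0$. Now $w=1$ gives $\Tr_V(e^{t\theta})=0$ for real $t\ne0$, whence $V=0$.
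\end{proof}

\subsection{\texorpdfstring{The case $\lambda=(m^r,1^s)$}{Parts equal to m or 1}}

\begin{proposition}\label{prop:dunkl}
Let $\lambda=(m^r,1^s)$, and let $\xi\in X_\lambda$ have a cluster of size $q>m$. If $Z_\xi$ is CM away from the origin, then it is CM.
\end{proposition}

The homotopy formula \eqref{eq:cartan} below comes from \cite{DJO,DO}, and the invariance of the ideal is due to Feigin \cite{F}. We verify both.

\begin{proof}
Say the cluster is $\{1,\dots,q\}$, and let $\h$ be the corresponding summand of $\bigoplus_C\h_C$. Regard $R=\OO(\bigoplus_C\h_C)$ as the ring of polynomials on $\CC^n$ invariant under translation by $L_\xi$, and grade it by the degree along $\h$ alone. The ideal $I\subset R$ of $Z_\xi$ is $S_q$-stable. It is also homogeneous, since each component of $Z_\xi$ is a direct sum of subspaces of the $\h_C$.

View $R\otimes\wedge\h^*$ as a space of differential forms. Then $\iota$ is contraction with $\sum_{i\le q}x_i\partial_i$. Let $\dd$ be the exterior derivative in $x_1,\dots,x_q$, and put
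\[
\nabla=\dd-\frac1m\sum_{i<j\le q}\frac{\dd x_i-\dd x_j}{x_i-x_j}\wedge(1-s_{ij}).
\]
Since $\iota\dd+\dd\iota=\theta$ and $\iota(\dd x_i-\dd x_j)=x_i-x_j$, we have
\begin{equation}\label{eq:cartan}
\iota\nabla+\nabla\iota=\theta-\Omega/m.
\end{equation}
For $\omega\in\wedge\h^*$, the form $(1-s_{ij})\omega$ is divisible by $\dd x_i-\dd x_j$. Hence, for $f\in R$,
\[
\nabla(f\omega)=\sum_{i\le q}D_if\;\dd x_i\wedge\omega,\qquad
D_if=\partial_if-\frac1m\sum_{j\le q,\ j\ne i}\frac{f-s_{ij}f}{x_i-x_j}\in R.
\]

We claim that $D_iI\subset I$. Let $f\in I$, let $E$ be a component through $\xi$, and let $B\subset\{1,\dots,q\}$ be its block containing $i$. For $j\notin B$ the divided difference vanishes on $E$, because $f$ and $s_{ij}f$ do and $x_i-x_j$ does not. For $j\in B$ it restricts to $(\partial_i-\partial_j)f$. As $|B|$ is $1$ or $m$, on $E$ we get
\[
D_if=\partial_if-\frac1m\sum_{j\in B}(\partial_i-\partial_j)f=\frac1{|B|}\sum_{j\in B}\partial_jf.
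\]
This is a derivative of $f$ in a direction tangent to $E$, so it is zero.

Now let $V=H^k_\mm(R/I)$ with $k<\dim Z_\xi$. Compute it by the \v Cech complex of the polynomials $\sum_{i\in C}(x_i-\bar x_C)^e$, where $C$ is a cluster and $2\le e\le|C|$. These are homogeneous and $S_q$-invariant, and their only common zero in $\bigoplus_C\h_C$ is the origin. If $g$ is a product of them, then
\[
\nabla(g^{-1}\eta)=g^{-1}\nabla\eta+\dd(g^{-1})\wedge\eta
\]
for every form $\eta$. So $\nabla$ acts on each $(R/I)[g^{-1}]\otimes\wedge\h^*$ and commutes with the localization maps. The same is true of $\iota$, $\theta$ and $S_q$. Therefore \eqref{eq:cartan} holds on $V\otimes\wedge\h^*$, and $\theta=\Omega/m$ on the Koszul homology of $V$. By (F3), $V$ is finite dimensional. Lemma \ref{lem:trace} gives $V=0$, so $Z_\xi$ is CM.
\end{proof}

\begin{theorem}\label{thm:pos}
Let $\lambda=(m^r,1^s)$, where $0\le s<m$ or $m=2$. Then $X_\lambda$ and $X_\lambda/S_n$ are CM.
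\end{theorem}

\begin{proof}
By (F1) it is enough to treat $X_\lambda$. Suppose it is not CM, and choose a non-CM point $\xi$ with as many clusters as possible. For small nonzero $z\in Z_\xi$, the point $\xi+z$ has more clusters than $\xi$. So the cone $Z_\xi$ is CM away from the origin, but is not CM. By Proposition \ref{prop:dunkl}, every cluster of $\xi$ has size at most $m$. Let $N$ be the number of clusters of size $m$. A component through $\xi$ is given by choosing $r$ of them as blocks.

If $s<m$, then $N=r$. So $Z_\xi$ is a vector space, a contradiction.

If $m=2$, then $Z_\xi$ is the union of the coordinate subspaces of codimension $r$ in $\CC^N$. Its ring $A_{N,r}$ has as a basis the monomials in $u_1,\dots,u_N$ that involve at most $N-r$ variables. It is CM for $r=0$ and for $r=N$. For $0<r<N$ there is an exact sequence
\[
0\to A_{N-1,r}[u_N]\xrightarrow{\ u_N\ }A_{N,r}\to A_{N-1,r-1}\to0
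\]
whose outer terms both have dimension $N-r$. So $A_{N,r}$ is CM by induction on $N$, again a contradiction.
\end{proof}

\subsection{\texorpdfstring{The case $\lambda=(4,2^s)$}{The case (4,2,...,2)}}

\begin{proposition}[{cf.\ \cite[\S5]{ER}}]\label{prop:422}
The variety $X_{(4,2^s)}$ is CM.
\end{proposition}

\begin{proof}
Put $X=X^0_{(2^{s+2})}$, which is CM of dimension $d=s+1$ by Theorem \ref{thm:pos}. The subvariety $X'=X^0_{(4,2^s)}$ meets each component $E$ of $X$ in the zero set of $\Delta_E$, the product of the differences of the values on the blocks. So the ideal $J\subset\OO(X)$ of $X'$ embeds in $\bigoplus_E\Delta_E\OO(E)$.

We claim that this embedding is onto. By Lemma \ref{lem:ext}, it suffices to show that $\Delta_E$, extended by zero to the other components, is admissible. A wall point on $E$ has one cluster of size $4$, say the union of the blocks $\{1,2\}$ and $\{3,4\}$. Exactly three components pass through it. The form $x_1+x_2-x_3-x_4$ divides $\Delta_E$ on $E$ and vanishes on the other two. This proves the claim.

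Thus $J\cong\bigoplus_E\OO(E)$, and $H^i_\mm(J)=0$ for $i<d$. The exact sequence
\[
H^i_\mm(\OO(X))\to H^i_\mm(\OO(X'))\to H^{i+1}_\mm(J)
\]
shows that $H^i_\mm(\OO(X'))=0$ for $i<d-1=\dim X'$.
\end{proof}

\section{Quotients and deformed Newton sums}\label{sec:newton}

In this section $\lambda=(m^r,p^s)$ with $m>p\ge1$ and $r,s\ge1$, and $m/p=b/c$ in lowest terms. The arguments are adapted from \cite[\S2, \S4]{BCES}.

For $a\in\CC$, let $A_a\subset\CC[y_1,\dots,y_r,z_1,\dots,z_s]$ be the algebra generated by the deformed Newton sums of Sergeev and Veselov \cite{SV},
\[
Q_i=a\sum_{j=1}^ry_j^i+\sum_{j=1}^sz_j^i,\qquad i\ge1.
\]
An invariant function on $X_\lambda$ lifts to a symmetric polynomial, and is determined by its restriction to one component. There the $i$-th power sum restricts to $pQ_i$ with $a=b/c$. Hence $\OO(X_\lambda/S_n)\cong A_{b/c}$ depends only on $r$, $s$ and $b/c$. Applying Theorem \ref{thm:pos} to $(b^r,1^s)$, we obtain:

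\begin{corollary}\label{cor:scale}
If $c=1$, and $b=2$ or $b>s$, then $X_\lambda/S_n$ is CM. \qed
\end{corollary}

\begin{theorem}\label{thm:generic}
Given $r$ and $s$, only finitely many of the algebras $A_a$ fail to be CM.
\end{theorem}

\begin{proof}
Treat $a$ as a variable. Let $K$ be obtained from $\CC[a]$ by inverting the nonzero elements $ia+j$ with $0\le i\le r$, $0\le j\le s$. Put $B=K[y,z]$ and $A=K[Q_1,Q_2,\dots]$, and recall that $\ell=r+s$.

At each closed point of $\Spec K$, the equations $Q_1=\dots=Q_\ell=0$ force $y=z=0$. Otherwise, collecting equal nonzero coordinates would give a nonsingular Vandermonde system with a nonzero solution, whose entries have the form $ia+j$. By the Nullstellensatz and the graded Nakayama lemma, $B$ is a finite module over $K[Q_1,\dots,Q_\ell]$. Hence so are $A$, $B/A$ and $\bar A=A/(Q_1,\dots,Q_\ell)A$.

By generic freeness \cite[Theorem 14.4]{Eis}, the finite modules $B/A$ and $\bar A$ become free over $K$ after we invert one more nonzero element of $K$. The fibers of $A$ then embed in those of $B$, so they are the algebras $A_a$. Moreover, the Hilbert series $h$ of $A_a$ and $\bar h$ of $A_a/(Q_1,\dots,Q_\ell)$ are the same at all closed points $a$ of $\Spec K$. Since $Q_1,\dots,Q_\ell$ is a homogeneous system of parameters, $A_a$ is CM if and only if $\bar h(t)=h(t)\prod_{i=1}^\ell(1-t^i)$. This holds for large integers $a$ by Corollary \ref{cor:scale}, so it holds at all closed points of $\Spec K$.
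\end{proof}

\begin{proposition}\label{prop:disc}
If $c\le r$ and $3\le b\le s$, then neither $X_\lambda/S_n$ nor $X_\lambda$ is CM. This applies in particular when $p=1$ and $3\le m\le s$.
\end{proposition}

\begin{proof}
Let $M=cm=bp$ be the least common multiple of $m$ and $p$. Take $\xi\in X_\lambda$ with two clusters of size $M$, a further $r-c$ of size $m$, and $s-b$ of size $p$. Then $\dim Z_\xi=b+c-2\ge2$. Call a cluster \emph{large} if its size is $M$. There are more than two large clusters only if $c=1$.

Consider a component through $\xi$. Each cluster that is not large is a block. Each large cluster consists either of $c$ blocks of size $m$ or of $b$ blocks of size $p$. Counting blocks of size $p$, we see that exactly one large cluster is of the second kind; call it \emph{special} for this component.

Let $z$ lie on two components of $Z_\xi$ with different special clusters. The level sets of $z$ within either of these two clusters have sizes divisible by both $m$ and $p$, so $z$ is constant on each of the two. Every other cluster is a single block. Hence $z=0$.

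Now fix a large cluster $C$. Define a function on $Z_\xi\setminus\{0\}$ to be $1$ on the components for which $C$ is special and $0$ on the others. It is regular and $G_\xi$-invariant, and takes both values arbitrarily near $0$. By (F2), $Z_\xi/G_\xi$ is not CM.
\end{proof}

\section{The case of three parts}

\subsection{\texorpdfstring{The quotient for $\lambda=(a,b,c)$}{The quotient for (a,b,c)}}

The condition on $\phi$ in the next proof is the quasi-invariance condition of \cite{SV} and \cite[\S5.1]{BCES}.

\begin{proposition}\label{prop:abc}
If $\lambda=(a,b,c)$ with $a>b>c$ and $a\ne b+c$, then $X_\lambda/S_n$ is not CM.
\end{proposition}

\begin{proof}
Let $y_i$ be the value on the block of size $\lambda_i$. This identifies every component of $X^0_\lambda$ with the plane $\sum\lambda_iy_i=0$. So a form $\phi$ of degree $5$ on this plane defines an $S_n$-invariant piecewise polynomial.

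A wall point has a cluster $C$ of size $\lambda_i+\lambda_j$ and a cluster of size $\lambda_k$, where $\{i,j,k\}=\{1,2,3\}$. Since $|C|$ is not a part of $\lambda$, every component through the point splits $C$ into blocks of sizes $\lambda_i$ and $\lambda_j$. Use $u=y_i-y_j$ and $v=y_k$ as coordinates on the plane. On all these components we have $v=x_t$ for $t\notin C$, and
\[
\sum_{t\in C}(x_t-\bar x_C)^2=\frac{\lambda_i\lambda_j}{\lambda_i+\lambda_j}\,u^2,\qquad
\sum_{t\in C}(x_t-\bar x_C)^3=\frac{\lambda_i\lambda_j(\lambda_j-\lambda_i)}{(\lambda_i+\lambda_j)^2}\,u^3.
\]
So one polynomial agrees with $\phi$ on all of them provided that $\phi\in\CC[v,u^2,u^3]$, that is, provided that the coefficient of $uv^4$ in $\phi$ is zero.

This is one linear condition for each $k$. Hence the admissible $\phi$ form a space of dimension at least $6-3=3$. On the other hand, the symmetric quintics on the hyperplane $\sum x_i=0$ are spanned by two elements, $\sum x_i^5$ and $(\sum x_i^2)(\sum x_i^3)$. By Lemma \ref{lem:ext}, $X_\lambda/S_n$ is not CM.
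\end{proof}

\subsection{Two equal parts}

Let $\lambda$ have parts $a,b,b$, where $a,b\ge2$ and $a\ne b$; either of $a,b$ may be the larger. On a component of $X^0_\lambda$, let $y$ be the value on the block of size $a$, and let $z,z'$ be the other two values. Then $ay+bz+bz'=0$, and $y$ is an $S_n$-invariant piecewise linear function.

We apply Lemma \ref{lem:visible} to the $b+1$ pairs $I_t=\{2t-1,2t\}$, $1\le t\le b+1$. Put $\sigma=x_1+\dots+x_{2b+2}$. For $0\le j\le\min(a-2,b-1)$ there is a visible component $E_j$ on which one pair takes the values $(y,z')$, another $j+1$ pairs take the values $(y,z)$, and the remaining $b-1-j$ take the values $(z',z)$. On it,
\begin{equation}\label{eq:sigma}
\sigma|_{E_j}=(2-a)y+j(y-z').
\end{equation}

\begin{proposition}\label{prop:abb}
If $a\ne 2b$, then $X_\lambda$ is not CM.
\end{proposition}

\begin{proof}
A wall point has a cluster $C$ of size $2b$ or $a+b$. Neither number is a part of $\lambda$, so every component through the point splits $C$. If $|C|=2b$, then $y=x_t$ on all these components, for any $t\notin C$. If $|C|=a+b$, then only $b$ indices lie outside $C$, so one of the $b+1$ pairs lies in $C$. Visible components separate this pair, so $y$ is given by \eqref{eq:key} on all visible components through the point.

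Suppose that $X_\lambda$ is CM. The $G$-invariant linear forms on $\sum x_i=0$ are the multiples of $\sigma$. So by Lemma \ref{lem:visible}, $y$ is a multiple of $\sigma$ on every visible component. By \eqref{eq:sigma}, this is false on $E_0$ if $a=2$, and on $E_1$ if $a\ge3$.
\end{proof}

The next proposition is needed for Theorem \ref{class}, but not for Theorem \ref{main}.

\begin{proposition}\label{prop:2bbb}
If $a=2b$ and $b\ge3$, then $X_\lambda$ is not CM.
\end{proposition}

\begin{proof}
We use $y^2$ in place of $y$. Wall points with a cluster of size $a+b$ are handled as before. Any other wall point has two clusters of size $2b$. If $C$ is one of them, then $y^2=\bar x_C^2$ on all components through the point. So if $X_\lambda$ is CM, then $y^2$ agrees on all visible components with a $G$-invariant quadratic form. On $\sum x_i=0$, any such form can be written as
\[
\gamma\sigma^2+\sum_{t=1}^{b+1}g(x_{2t-1},x_{2t})+\varepsilon\sum_{i=1}^nx_i^2,
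\qquad g(x,x')=\alpha(x^2+x'^2)+\beta xx'.
\]
Identify $E_0,E_1,E_2$ with the plane $2y+z+z'=0$. The restriction of this form to $E_j$ has degree at most $2$ in $j$ and equals $y^2$ for $j=0,1,2$, so it is constant in $j$. The coefficient of $j^2$ is $\gamma(y-z')^2$, so $\gamma=0$. The coefficient of $j$ is then
\[
g(y,z)-g(z',z)=(y-z')\big(\beta z-\alpha(y+z)\big),
\]
so $g=0$. We are left with $y^2=\varepsilon\sum x_i^2$. The point $(y,z,z')=(0,1,-1)$ gives $\varepsilon=0$, which is absurd.
\end{proof}

\begin{remark}\label{rem:ER}
Proposition \ref{prop:2bbb} contradicts \cite[Theorem 5.1]{ER}, which states that $X_{(2m,m^s)}$ is CM for all $m$. The proof there uses that the discriminant on one component of $X_{(m^{s+2})}$, extended by zero, is a regular function. We verified this for $m=2$ in Proposition \ref{prop:422}. It is false for $X_{(3,3)}$: the ten components would give ten independent linear forms on the $5$-dimensional space $\sum x_i=0$.
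\end{remark}

\section{The non-CM cases and the classification}

\begin{theorem}\label{thm:quot}
Suppose that $\lambda$ has four or more distinct parts, or that its distinct parts are $a>b>c$ with $a\ne b+c$. Then neither $X_\lambda/S_n$ nor $X_\lambda$ is CM.
\end{theorem}

\begin{proof}
Let $a>b$ be the two largest distinct parts. In both cases there is a part $c<b$ with $a\ne b+c$. Mark one copy of each of $a,b,c$, and delete the unmarked parts in increasing order. When a part $k$ is deleted, the remaining parts smaller than $k$ are among the marked $b$ and $c$. So $k$ could be a sum of two or more remaining parts only if $k=b+c$. But then $k>b$, so $k=a$, which is excluded. Thus Lemma \ref{lem:delete} applies at every step, and reduces the theorem to Proposition \ref{prop:abc}.
\end{proof}

\begin{theorem}\label{thm:three}
If $\lambda$ has three or more distinct parts, then $X_\lambda$ is not CM.
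\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:visible} to the single set $I_1=\{1,\dots,\ell\}$. A component is visible when each block contains exactly one element of $I_1$. For each part $a$, let $u_a$ be the sum of the values on the blocks of size $a$. This is an $S_n$-invariant piecewise linear function.

Let $\xi$ be a wall point on a visible component. One cluster $C$ contains two elements $i,j$ of $I_1$, and each other cluster contains one. So every visible component through $\xi$ has the other clusters as blocks, and splits $C$ into two blocks separating $i$ from $j$. The sizes $\alpha,\beta$ of these two blocks are determined, up to order, by $\lambda$ and $\xi$. The contribution of $C$ to $u_a$ is $0$ if $a\notin\{\alpha,\beta\}$, is $x_i+x_j$ if $a=\alpha=\beta$, and is given by \eqref{eq:key} otherwise. Each other cluster contributes $0$ or a fixed coordinate. So $u_a$ satisfies the hypothesis of the lemma.

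If $X_\lambda$ is CM, it follows that on a visible component every $u_a$ is a multiple of $x_1+\dots+x_\ell$. But the only linear relation among the $u_a$ on a component of $X_\lambda^0$ is $\sum_a a u_a=0$. Hence $\lambda$ has at most two distinct parts.
\end{proof}

\begin{theorem}\label{thm:two}
Let $\lambda=(m^r,p^s)$ with $m>p\ge2$, $r,s\ge1$ and $r+s\ge3$. Then $X_\lambda$ is not CM unless $\lambda=(4,2^s)$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:delete} always allows us to delete a copy of $p$. Once a single $p$ remains, it also allows us to delete copies of $m$. If $r\ge2$, we reduce in this way to $(m,m,p)$ and apply Proposition \ref{prop:abb}. If $r=1$, we reduce to $(m,p,p)$. Then Proposition \ref{prop:abb} applies if $m\ne2p$, and Proposition \ref{prop:2bbb} applies if $m=2p\ge6$.
\end{proof}

All parts of Theorem \ref{main} are now proved.

\begin{proof}[Proof of Theorem \ref{class}]
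If $\lambda$ has at most two parts, then $X^0_\lambda$ is reduced of dimension at most $1$, hence CM. The other partitions in the list are covered by Theorem \ref{thm:pos} and Proposition \ref{prop:422}.

Conversely, let $X_\lambda$ be CM, where $\lambda$ has at least three parts, not all equal. By Theorem \ref{thm:three}, $\lambda=(m^r,p^s)$ with $m>p$. If $p=1$, Proposition \ref{prop:disc} gives $m=2$ or $s<m$. If $p\ge2$, Theorem \ref{thm:two} gives $\lambda=(4,2^s)$.
\end{proof}

\end{document}
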